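\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vr}{{\bf r}}\newcommand{\vR}{{\bf R}}\newcommand{\vE}{{\bf E}}
\newcommand{\vk}{{\bf k}}\newcommand{\vq}{{\bf q}}\newcommand{\vn}{{\bf n}}
\newcommand{\vu}{{\bf u}}\newcommand{\vv}{{\bf v}}\newcommand{\vy}{{\bf y}}
\newcommand{\va}{{\bf a}}\newcommand{\vb}{{\bf b}}
\newcommand{\sg}{\sigma}\newcommand{\eps}{\epsilon}
\newcommand{\cH}{{\cal H}}\newcommand{\cY}{{\cal Y}}
\newcommand{\sect}[1]{\par\addvspace{1cm}\noindent{\bf #1}\par\nobreak\addvspace{0.5cm}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf PHOTONIC BAND CALCULATIONS UP TO CLOSE PACKING:\\[0.3cm]
THE EXACT RATE OF CONVERGENCE OF THE KKR METHOD}

\sect{1. INTRODUCTION}

The aim of this paper is to determine how accurate the photonic Korringa-Kohn-Rostoker (KKR) method is at a finite angular momentum cutoff, both for separated and for touching dielectric spheres. Moroz \cite{M} carried the scalar KKR method \cite{KKR} over to the Maxwell equations (see also \cite{W}). With a suitable normalization of the multipoles, his secular equation is
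\begin{equation}
\det\,[1-g(\vk,\sg)\,t(\sg)]=0. \label{kkr}
\end{equation}
Here $g$ contains the vector structure constants, $t$ is the Mie $t$-matrix, $\vk$ is the Bloch momentum, and $\sg=\omega\sqrt{\eps_o}$ is the wave number in the host. In a calculation one keeps the electric and magnetic multipoles with $l\le L$. The resulting error is not estimated in \cite{M}. The method has since been applied to {\em close-packed} crystals \cite{MS}, for which we know of no proof that it converges.

We consider a periodic array of identical homogeneous spheres of unit radius, with any finite number of spheres per cell. The permittivities $\eps_s\ne\eps_o$ of spheres and host are positive constants, and the permeability and the speed of light are $1$. Let $d\ge2$ be the smallest distance between centres, and define $\eta\ge0$, $\beta$ and $\gamma>0$ by
\begin{equation}
d=2\cosh\eta,\qquad \beta=\frac{\eps_s-\eps_o}{\eps_s+\eps_o},\qquad \gamma=-\ln|\beta| .
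\end{equation}
Fix a real $\vk$, and let $\vq$ run over its translates by the reciprocal lattice. A {\em band value} is a $\sg$ at which a Bloch mode exists. We work in a compact interval $I\subset(0,\infty)$ that avoids the poles $\sg=|\vq|$ of $g$ and whose end points are not band values. Roots of (\ref{kkr}) are counted with the nullity of the matrix. We prove the following.

\medskip\noindent
{\bf (A)} {\em For large $L$, each band value $\sg_*\in I$ of multiplicity $n$ is approximated by exactly $n$ roots of the truncated equation. They tend to $\sg_*$, and there are no other roots in $I$. They are $\ge\sg_*$ if $\eps_s>\eps_o$, and $\le\sg_*$ if $\eps_s<\eps_o$.}

\medskip\noindent
{\bf (B)} {\em Let $\Delta_L$ be the largest distance of these $n$ roots from $\sg_*$. For every band value in $I$,}
\begin{equation}
\limsup_{L\to\infty}\Delta_L^{1/L}=e^{-2\eta}
=\Big(\frac{d-\sqrt{d^2-4}}{2}\Big)^{2}. \label{rate}
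\end{equation}
{\em If $d>2$, then moreover $\Delta_L=O(L^{-b}e^{-2\eta L})$ for every $b<\gamma/\eta$.}

\medskip\noindent
{\bf (C)} {\em If $d=2$, the convergence is never exponential, by (\ref{rate}), but}
\begin{equation}
\Delta_L=O\big(e^{-b\sqrt{\gamma L}}\big)\qquad\mbox{\em for every } b<4. \label{touch}
\end{equation}
{\em The constant $4$ is optimal for every contrast: there are crystals and band values with $\limsup\,(\gamma L)^{-1/2}\ln\Delta_L=-4$.}

\medskip
The closest earlier error estimates concern {\em scalar} fields and {\em separated} scatterers. Li, Chen and Gao \cite{LCG} proved that the electronic KKR method converges faster than any power of $L$. Hassan and Stamm \cite{HS} treated dielectric spheres in electrostatics. Fitzpatrick, De Sena and van Waterschoot \cite{F} obtained exponential bounds for finitely many cylinders, and Zhang and Lai \cite{ZL} for acoustic spheres. For equal radii their factor per multipole order in the field is $1/(d-1)$. It is observed in \cite{F} that this is pessimistic for close scatterers, and both papers improve it in a first-order scattering approximation. The field factor behind (\ref{rate}) is $e^{-\eta}$. It includes {\em all} orders of scattering and is exact. For a narrow gap $h=d-2$ it is about $1-\sqrt h$, against $1-h$.

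The number $e^{-\eta}$ is familiar from the method of images. It is the distance from a centre to the point where the electrostatic images of a pair accumulate (see \cite{CG} for cylinders). The role of singularities of continued wave fields is reviewed in \cite{KSS}, and derivative bounds for static fields between two close inclusions are given in \cite{LV}. Here the image picture has to be justified for vector waves of nonzero frequency, with many neighbours and for every mode.

\sect{2. INTEGRAL EQUATION}

Put $\tau=\eps_s/\eps_o-1$, so that $\beta=\tau/(2+\tau)$. Let $\cH$ be the space of square integrable vector fields in the balls of one cell. Let $\Gamma_\vk$ be the Bloch-periodic Green function of $-\nabla^2-\sg^2$, and let $\Gamma_0=e^{i\sg r}/4\pi r$. The operator $G$ with kernel $(\sg^2+\nabla\nabla)\Gamma_\vk$ multiplies the Fourier coefficient at $\vq$ by
\begin{equation}
-P_\parallel+\frac{\sg^2}{q^2-\sg^2}\,(1-P_\parallel), \label{symb}
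\end{equation}
where $P_\parallel$ projects on $\vq$ (and $P_\parallel=1$ if $\vq=0$). The equation $\nabla\times\nabla\times\vE=\omega^2\eps\vE$ is equivalent to $\vE=\tau Ge$, where $e$ is the restriction of $\vE$ to the balls. Compressing $G$ to $\cH$, we see that Bloch modes correspond one to one to solutions of
\begin{equation}
F(\sg)e=0,\qquad F=\tau^{-1}-G .
\end{equation}

By (\ref{symb}), $F$ is self-adjoint and analytic in $\sg$. It differs by a compact operator from the compression $D$ of $\tau^{-1}+P_\parallel$. The operator $D$ is {\em definite} whether or not the spheres touch: $D\ge\tau^{-1}$ if $\tau>0$, and $D\le\tau^{-1}+1<0$ if $-1<\tau<0$. Further, $F'=dF/d\sg\le0$, and $\langle e,F'e\rangle=0$ forces $Ge=-e$. Since $\tau\ne-1$, it follows that $F'$ is {\em negative definite} on $\ker F$.

Let $Q_l$ project on total angular momentum $l$ about the centre of each ball, and let $\Pi_L=\sum_{l\le L}Q_l$. We claim that the truncated KKR method is the Galerkin method with operator $F_L=\Pi_LF\Pi_L$ on $\Pi_L\cH$.

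Write $G=G_0+G_1$, where $G_0$ acts in each ball separately with kernel $(\sg^2+\nabla\nabla)\Gamma_0$. The operator $F_0=\tau^{-1}-G_0$ commutes with every $Q_l$. It is again definite up to a compact operator, and it is injective by uniqueness for scattering from one sphere. So it is invertible. The ranges of $G_1$ and $G_1^*$ consist of solutions of the host Maxwell equations in the balls. Therefore $\Pi_LG_1\Pi_L=JgJ^*$, where $J$ maps coefficients to the corresponding sum of regular multipoles with $1\le l\le L$.

The matrix $g$ converts the multipole moments of the spheres into coefficients of the incident fields, so it is the truncated matrix of structure constants. An incident field $\vv$ induces the polarization $F_0^{-1}\vv$, so $t=J^*F_0^{-1}J$ is the truncated Mie matrix. Finally, $J^*$ maps the kernel of $F_L=F_0-JgJ^*$ isomorphically onto that of $1-tg$, which has the same nullity as $1-gt$. This proves the claim.

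\sect{3. TRUNCATED KKR METHOD}

We use the following standard stability theorem \cite{K}. If an invertible operator is the sum of a definite and a compact one, then its compressions to $\Pi_L\cH$ have uniformly bounded inverses for large $L$. By continuity this holds uniformly on compact sets of $\sg$. Hence, for large $L$, there are no roots outside any given neighbourhood of the band values.

Let $P$ be the orthogonal projection on $\ker F(\sg_*)$. Then $\tilde F=F+P$ is invertible near $\sg_*$, and so is its compression $\tilde F_L$ for large $L$. The equation $F_Le=0$ says that $e=\tilde F_L^{-1}\Pi_LPe$. Thus $F_L$ has the same nullity as the Hermitian $n\times n$ matrix
\begin{equation}
W_L(\sg)=P\tilde F_L(\sg)^{-1}\Pi_L-1\qquad\mbox{on }\ker F(\sg_*).
\end{equation}
As $L\to\infty$, we have $W_L(\sg_*)\to0$ and $W_L'(\sg_*)\to-PF'P>0$, while $W_L''$ stays bounded near $\sg_*$. So in a fixed neighbourhood of $\sg_*$ the ordered eigenvalues of $W_L$ increase with slopes between two positive constants. Each vanishes exactly once, and $\Delta_L$ is comparable to $\|W_L(\sg_*)\|$. The same argument without truncation shows that band values are isolated.

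Now set $\sg=\sg_*$. For $e\in\ker F$ put $z=e-\tilde F_L^{-1}\Pi_Le$. Since $\tilde Fe=e$ and $\Pi_L\tilde Fz=0$,
\begin{equation}
-\langle e,W_Le\rangle=\langle e,z\rangle=\langle z,\tilde Fz\rangle .
\end{equation}
We have $z=\tilde F^{-1}(1-\Pi_L)\tilde Fz$, and $\tilde F-D$ is compact, so $\|(\tilde F-D)z\|=o(1)\|z\|$. Consequently $\langle z,\tilde Fz\rangle$ has the sign of $\tau$ and is comparable in size to $\|z\|^2$. Stability gives $\|(1-\Pi_L)e\|\le\|z\|\le C\|(1-\Pi_L)e\|$. This proves (A), together with a two-sided estimate of the kind known for linear eigenvalue problems \cite{BO},
\begin{equation}
C^{-1}\delta_L^2\le\Delta_L\le C\delta_L^2,\qquad \delta_L=\|(1-\Pi_L)P\| . \label{two}
\end{equation}
It remains to find how fast the multipole components of an {\em exact} mode decay.

\sect{4. MULTIPLE SCATTERING BETWEEN NEIGHBOURS}

Let $\cH_c$ be the space with norm $(\sum_l w_l^2\|Q_le\|^2)^{1/2}$, where $w_l=e^{\eta l+c\varphi(l)}$. We define $\varphi$, and a function $\Theta$, by
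\begin{equation}
\begin{array}{lll}
\varphi(l)=\ln(l+1),&\Theta(c)=e^{2\eta c}&\mbox{if }d>2,\\[2pt]
\varphi(l)=\sqrt l,&\Theta(c)=e^{c^2/4}&\mbox{if }d=2.
\end{array}
\end{equation}
We shall show that
\begin{equation}
\ker F\subset\cH_c\qquad\mbox{whenever } c\ge0\mbox{ and }|\beta|\,\Theta(c)<1. \label{reg}
\end{equation}
The ratios $w_{l\pm1}/w_l$ are bounded. Hence multiplication by a Cartesian coordinate, which changes $l$ by at most one, is bounded in $\cH_c$. For the same reason, weighting each Cartesian component by its {\em orbital} angular momentum gives an equivalent norm.

\medskip\noindent{\em One static pair.}
Let $\cY_{lm}=r^lY_{lm}$, with polar axis along a vector $\vR$ of length $d$. Let $\bar\vr'$ be the mirror image of $\vr'$ in the equatorial plane. The bipolar expansion \cite{BH}, valid for $r+r'<d$, is
\begin{gather}
\frac1{4\pi|\vr-\vr'-\vR|}=\sum_{ll'm}
\frac{K^m_{ll'}\,\cY_{lm}(\vr)\,\cY^*_{l'm}(\bar\vr')}{\sqrt{(2l+1)(2l'+1)}}, \label{bip}\\
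K^m_{ll'}=\frac{(l+l')!\;d^{-l-l'-1}}{\sqrt{(l+m)!\,(l-m)!\,(l'+m)!\,(l'-m)!}}
\le K^0_{ll'}=\binom{l+l'}{l}d^{-l-l'-1}. \nonumber
\end{gather}
Let $S_\vR$ be the operator whose kernel is $-\nabla\nabla'$ applied to (\ref{bip}). The fields $\nabla\cY_{lm}/\sqrt l$, $l\ge1$, are orthonormal in the ball. Denote by $P_h$ the projection on their closed span. Then $S_\vR=P_hS_\vR P_h$ and $\|Q_lS_\vR Q_{l'}\|\le\frac12K^0_{ll'}$.

Let $N_l^\pm$ be a sum of $l+1$ independent geometric random variables on $\{0,1,\dots\}$ with ratio $e^{\pm\eta}/d$, and hence with mean $e^{\pm2\eta}$. The negative binomial formula gives, for real $c$,
\begin{equation}
\begin{split}
\sum_{l'}K^0_{ll'}\frac{w_l}{w_{l'}}&=e^{-\eta}\,\mathbb E\,e^{c[\varphi(l)-\varphi(N_l^-)]}\longrightarrow e^{-\eta}\Theta(c)\qquad(l\to\infty),\\
\sum_{l}K^0_{ll'}\frac{w_l}{w_{l'}}&=e^{\eta}\,\mathbb E\,e^{c[\varphi(N_{l'}^+)-\varphi(l')]}\longrightarrow e^{\eta}\Theta(c)\qquad(l'\to\infty).
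\end{split}\label{sums}
\end{equation}
For $d>2$ the limits follow from $N_l^\pm/l\to e^{\pm2\eta}$ and the exponential bounds on large deviations. For $d=2$ each summand has mean $1$ and variance $2$, so $(N_l^\pm)^{1/2}-l^{1/2}$ tends in law to a centred Gaussian of variance $1/2$. Its modulus is at most $|N^\pm_l-l|/\sqrt l$, each exponential moment of which stays bounded as $l\to\infty$. So the expectations converge too.

By Schur's test, $S_\vR$ is bounded in $\cH_c$, locally uniformly in $c$. Removing finitely many rows $l$ and columns $l'$ changes it by an operator of finite rank. Its {\em essential norm}, that is, its distance from the compact operators, therefore obeys
\begin{equation}
\|S_\vR\|_{\rm ess}\le\tfrac12\Theta(c). \label{ess}
\end{equation}

\medskip\noindent{\em Retardation and distant spheres.}
Call a {\em bond} a sphere of the cell together with the displacement $\vR$, $|\vR|=d$, of one of its neighbours. Let $S$ be the sum of the $S_\vR$ over all bonds, with their Bloch phases. We show that $G_1-S$ is compact in $\cH_c$.

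Subtract from $\Gamma_\vk$ the translates of $\Gamma_0$, with their phases, for the lattice points within a large radius $M$. The rest solves the Helmholtz equation for $r<M$, and so is holomorphic in the complex ball of radius $M/\sqrt2$. Any kernel holomorphic in $(\vr,\vr')$ on a polydisc of radius greater than $e^\eta$ is compact in $\cH_c$. Indeed, a monomial of degree $j$ has norm $O(w_j)$, so the Taylor series is a norm convergent sum of operators of finite rank.

For the finitely many subtracted terms, separate the even and odd powers of $r$ in $\Gamma_0$. This gives
\begin{equation}
(\sg^2+\nabla\nabla)\Gamma_0=\nabla\nabla\frac1{4\pi r}
+B_0\frac1r+\sum_{i=1}^3B_i\,\partial_i\frac1r+B_4, \label{ret}
\end{equation}
with matrices $B_i$ entire in $(\vr,\sg)$. By (\ref{bip}) and $\|\cY_{lm}\|^2=1/(2l+3)$, the kernels $1/r$ and $\partial_i(1/r)$ between different balls have blocks of norm $O(K^0_{ll'}/(l'+1))$. They are compact by (\ref{sums}). Entire factors preserve compactness, since coordinates act boundedly. Lastly, for a displacement $|\vR|>d$ the blocks of the static term gain a factor $(d/|\vR|)^{l+l'+1}$, which makes that term compact as well.

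\medskip\noindent{\em Different bonds.}
Adding the bounds (\ref{ess}) would cost a factor equal to the number of neighbours. We avoid this by showing that different bonds act at different points. Let $w=\sum w_lQ_l$, and regard $T_\vR(c)=wS_\vR w^{-1}$ as an operator in $\cH$. By (\ref{sums}) it is an entire function of $c$, so we can continue from imaginary $c$, as in \cite{CT}.

The kernel of $T_\vR(0)$ is $-\nabla\nabla'(4\pi|e^\eta\vr-e^{-\eta}\vr'-\vR|)^{-1}$. Since $e^\eta+e^{-\eta}=d$, its only singularity on the closed balls is at $\vr=-\vr'=\vR/d$. Hence the operators
\begin{equation}
(x_i-R_i/d)\,T_\vR(c),\qquad T_\vR(c)\,(x_i+R_i/d) \label{loc}
\end{equation}
are compact for $c=0$. To see this, approximate the multiplier uniformly by functions vanishing near the singular point, which makes the kernel bounded.

For imaginary $c$ we have $T_\vR(c)=UT_\vR(0)U^{-1}$, with $U=\sum e^{c\varphi(l)}Q_l$ unitary. Since $\varphi(l+1)-\varphi(l)\to0$, the operators $[U,x_i]P_h$ and $P_h[U^{-1},x_i]$ are block tridiagonal with finite-rank blocks tending to zero. They are compact, and so is (\ref{loc}). By the identity theorem, applied modulo compact operators, (\ref{loc}) is compact for {\em all} $c$.

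Take two different bonds, with operators $T$ and $T'$. If their target spheres differ, then $T^*T'=0$. Otherwise $R_i\ne R_i'$ for some $i$, and evaluating $T^*x_iT'$ in two ways by (\ref{loc}) shows that $T^*T'$ is compact. The same reasoning for the source spheres shows that $TT'^*$ is compact. So, modulo compact operators, $(\sum T)^*(\sum T)=\sum T^*T$ is a sum of positive terms with vanishing mutual products. Its norm is the largest norm of a term. Thus (\ref{ess}) holds for $S$ itself.

\medskip\noindent{\em Decay of the modes.}
The static part of $G_0$ multiplies $\nabla\cY_{lm}$ by $-l/(2l+1)$, and $\tau^{-1}+\frac12=1/(2\beta)$. Hence $(F_0^{-1}-2\beta)P_h$ is compact in $\cH$. It commutes with the $Q_l$, so it is compact in $\cH_c$ too. Altogether,
\begin{equation}
F_0^{-1}F=1-2\beta S+\mbox{compact},\qquad \|2\beta S\|_{\rm ess}\le|\beta|\,\Theta(c).
\end{equation}
If $|\beta|\Theta(c)<1$, then $F$ is Fredholm of index zero in $\cH_c$, as it is in $\cH$. Since $\cH_c$ is dense in $\cH$, the cokernel in $\cH_c$ has at least the dimension of the cokernel in $\cH$. The same is then true of the kernels, which therefore coincide. This proves (\ref{reg}).

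It follows that $\delta_L=O(1/w_L)$, for $c<\gamma/(2\eta)$ if $d>2$ and for $c<2\sqrt\gamma$ if $d=2$. By (\ref{two}), these are the upper bounds in (B) and (C).

\sect{5. INWARD AND OUTWARD CONTINUATION}

We turn to the lower bound in (\ref{rate}). Suppose that a nonzero mode has $\|Q_le\|=O(\rho^l)$ with $0<\rho<e^{-\eta}$. We derive a contradiction.

Let $\vu_\va$ be the outgoing field radiated by the sphere centred at $\va$. By the multipole expansion of $\Gamma_0$, it extends analytically to $|\vr-\va|>\rho$. For any $M$, the field incident on that sphere is
\begin{equation}
\vv_\va=\sum_{0<|\vb-\va|\le M}\vu_\vb+(\mbox{a solution regular for }|\vr-\va|<M-1). \label{inc}
\end{equation}
It is thus regular up to the radius $d-\rho>1$, and $\vu_\va$ is its Mie scattered field. We say that a field {\em continues along} a segment if its germ at the initial point extends analytically to a neighbourhood of the segment.

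\medskip\noindent{\em Reflection principle.}
Take $\va=0$ and drop the index. Let $\vn_0$ be a unit vector and let $0<r_0<1$. We first prove: {\em if $\vu$ continues inward from $\vn_0$ to $r_0\vn_0$, then $\vv$ continues outward from $0$ to $\vn_0/r_0$.} The proof adapts a classical technique for locating singularities of series \cite{LN}.

Let $f$ be either $\vr\cdot\vE$, with $\kappa=\eps_s/\eps_o$, or $\vr\cdot\nabla\times\vE$, with $\kappa=1$. The outer $(+)$ and inner $(-)$ limits on the sphere obey $f^+=\kappa f^-$ and $\partial_r(rf^+)=\partial_r(rf^-)$. The scattered and incident parts of $f$ are
\[
f_u(r\vn)=\sum_l b_l(\vn)h_l(\sg r),\qquad f_v(r\vn)=\sum_l a_l(\vn)j_l(\sg r),
\]
where $a_l$, $b_l$ are spherical harmonics of degree $l$ and $h_l=j_l+iy_l$. The first series converges also for complex $r$ with $|r|>\rho$. With $\nu=l+\frac12$,
\[
j_l(z)=\frac{z^l\,\Phi_\nu(z)}{(2l+1)!!},\quad
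y_l(z)=-\frac{(2l-1)!!}{z^{l+1}}\Phi_{-\nu}(z),\quad
\Phi_\nu(z)=\sum_{j\ge0}\frac{(-z^2/4)^j}{j!\,(\nu+1)_j}.
\]
Put $\sg_s=\omega\sqrt{\eps_s}$ and
\[
\Psi_\pm(\nu)=\kappa\Big[(\tfrac12\pm\nu)\Phi_{\pm\nu}(\sg)+\sg\Phi'_{\pm\nu}(\sg)\Big]
-\Big[\tfrac12+\nu+\frac{\sg_s\Phi_\nu'(\sg_s)}{\Phi_\nu(\sg_s)}\Big]\Phi_{\pm\nu}(\sg).
\]
For large $\nu$ in the right half-plane, $\Phi_\nu=1+O(1/\nu)$ and
\[
\frac{\Psi_+(\nu)}{\Phi_\nu(\sg)}=(\kappa-1)(\nu+\tfrac12)+\frac{\sg_s^2-\kappa\sg^2}{2\nu+2}+O(\nu^{-2}).
\]
So there is an integer $N$ such that, for both values of $\kappa$, the functions $1/\Phi_\nu(\sg_s)$ and $1/\Psi_+$ are holomorphic and $O(|\nu|)$ in ${\rm Re}\,\nu\ge N$. For $l\ge N$ the matching conditions give
\begin{equation}
a_l=-b_l+i\,\frac{(2l-1)!!\,(2l+1)!!}{\sg^{2l+1}}\,\frac{\Psi_-(\nu)}{\Psi_+(\nu)}\,b_l. \label{mie}
\end{equation}

On the unit circle, $\oint h_l(\sg\zeta)j_{l'}(\sg\zeta)\,d\zeta=2\pi\delta_{ll'}/[(2l+1)\sg]$. For $l\ne l'$ the Bessel equation makes the integrand an exact derivative, and for $l=l'$ one takes the residue. Using this to extract $b_l$ from $f_u$, we obtain for $|r|<1$
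\begin{equation}
f_v(r\vn)=f_0(r\vn)+\oint_{|\zeta|=1}{\cal K}(r,\zeta)\,f_u(\zeta\vn)\,d\zeta, \label{refl}
\end{equation}
where $f_0=\sum_{l<N}a_lj_l-\sum_{l\ge N}b_lj_l$ is entire, and
\[
{\cal K}(r,\zeta)=\sum_{l\ge N}\mu(l+\tfrac12)(r\zeta)^l,\qquad
\mu(\nu)=\frac{i}{2\pi}\frac{\Psi_-(\nu)}{\Psi_+(\nu)}\Phi_\nu(\sg r)\Phi_\nu(\sg\zeta).
\]

The series for $\Phi_{-\nu}$ shows that in ${\rm Re}\,\nu\ge N$ the function $\mu$ has at most simple poles, at the integers, with residues decreasing faster than any exponential. It is polynomially bounded at distance $\ge\frac14$ from the integers. Both statements hold locally uniformly in $(r,\zeta)\in\mathbb C^2$. Hence
\[
\frac1{2i}\int_{N+1/4-i\infty}^{N+1/4+i\infty}\frac{\mu(\nu)(-z)^{\nu-1/2}}{\cos\pi\nu}\,d\nu
\]
is holomorphic for $z\notin[0,\infty)$. For $|z|<1$, shift the line to the right. The half-integer poles give $\sum_{l\ge N}\mu(l+\frac12)z^l$. The integer poles give a series that converges for all $z\notin[0,\infty)$. So the first sum continues from the unit disc to all $z\notin[1,\infty)$, and ${\cal K}$ is holomorphic wherever $r\zeta\notin[1,\infty)$.

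By hypothesis, $f_u(\zeta\vn)$ is also analytic for $\zeta$ in a complex neighbourhood of $[r_0,1]$ and $\vn$ near $\vn_0$. Keeping $|r|<1$, indent the circle in (\ref{refl}) along both sides of $[r_0,1]$, so that it crosses the positive axis just to the left of $r_0$. On the new contour, $r\zeta\notin[1,\infty)$ for all $0\le r\le1/r_0$. Thus (\ref{refl}) continues $f_v$ up to $\vn_0/r_0$, analytically in $(r,\vn)$.

The vector field is recovered from the two scalars. With ${\bf h}=\nabla\times\vv$,
\[
\partial_r(r\vv)=\nabla(\vr\cdot\vv)-\vr\times{\bf h},\qquad
\partial_r(r{\bf h})=\nabla(\vr\cdot{\bf h})-\sg^2\,\vr\times\vv .
\]
These are linear ordinary differential equations along rays, with analytic data. So $\vv$ continues too, and the principle is proved.

\medskip\noindent{\em Every sphere radiates.}
Suppose that $\vu_\va=0$. By (\ref{mie}), $\vv_\va$ is then a finite sum of regular multipoles, and so decays at infinity. The host is connected, so $\vE=\vv_\va$ throughout it by analyticity. Since $|\vE|$ is periodic, $\vE=0$ in the host. Then every $\vu_\vb=-\vv_\vb$ is an entire outgoing field, and vanishes. This gives $F_0e=0$ and $e=0$, which was excluded.

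\medskip\noindent{\em Location of the singularities.}
Take two centres $0$ and $\vR$ with $|\vR|=d$, and fix $\rho<\rho_1<e^{-\eta}$. Consider the closed balls of radius $\rho_1$ about them. Call a point of either ball {\em blocked} if the field radiated by that sphere does not continue to the point along the segment from the {\em other} centre. The blocked points form a compact set $Z$.

The set $Z$ is not empty. Otherwise, continuation along rays from $0$ would extend $\vu_\vR$ to the whole ball about $\vR$. The extension would agree with $\vu_\vR$ on the connected shell $\rho<|\vr-\vR|\le\rho_1$. Then $\vu_\vR$ would be entire and outgoing, hence zero.

Let $\vy=y\vn$ be a blocked point of the ball about $\vR$. Note that
\begin{equation}
y\ge d-\rho_1>e^\eta. \label{far}
\end{equation}
For any third centre $\vb$ and $0\le\alpha\le1$,
\begin{align*}
|\vb-\alpha\vR|^2&=(1-\alpha)|\vb|^2+\alpha|\vb-\vR|^2-\alpha(1-\alpha)d^2\\
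&\ge4(1-\alpha+\alpha^2)\ge(1+\alpha)^2 .
\end{align*}
Hence $|\vb-\alpha\vy|\ge1$, and $\vu_\vb$ is regular on the segment from $0$ to $\vy$. By (\ref{inc}), $\vv_0$ does not continue to $\vy$. By the reflection principle, $\vu_0$ does not continue radially to $\vn/y$. In particular, $1/y\le\rho$.

We claim that there is a blocked point
\begin{equation}
\vy'=y'\vn,\qquad 1/y\le y'\le\rho_1. \label{image}
\end{equation}
If not, continuation of $\vu_0$ along rays from $\vR$ gives an analytic field near the whole segment from $\vn/y$ to $\rho_1\vn$. It agrees with $\vu_0$ near $\rho_1\vn$, because the segment from $\vR$ to $\rho_1\vn$ lies in the half-space $\vr\cdot\vn\ge\rho_1$. This would be the radial continuation just excluded. The same holds with the two spheres exchanged.

Let $\theta$ be the angle between a blocked point and the common axis, seen from the other centre. Then
\[
\sin\theta(\vy')=\frac{y'}{|\vy'-\vR|}\sin\theta(\vy)\le\frac{\rho_1}{d-\rho_1}\sin\theta(\vy).
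\]
The factor is less than one, so the minimum of $\sin\theta$ over $Z$ is zero. Thus $Z$ meets the axis. Among its points on the axis, choose $\vy$ at the least distance $y$ from the other centre. The point (\ref{image}) is again on the axis, at distance at most $d-1/y$ from its other centre. So $y+1/y\le d$, which gives $y\le e^\eta$ and contradicts (\ref{far}).

Therefore $\limsup\delta_L^{1/L}\ge e^{-\eta}$. With (\ref{two}) and Section 4, this completes the proof of (B).

\sect{6. LATTICE OF TOUCHING PAIRS}

It remains to show that the threshold $c_*=2\sqrt\gamma$ found for $d=2$ is attained. We treat an isolated static pair first, and then pass to Bloch modes by analyticity.

\medskip\noindent{\em The static pair.}
Place the spheres at $\pm\hat{\bf z}$, and let $A_0$ be the analogue of $F$ for this pair at $\sg=0$. Like $D$, it is definite and hence invertible. Let $e^0=A_0^{-1}{\bf p}$, where ${\bf p}$ is the constant field $\hat{\bf z}$ if $\tau>0$ and $\hat{\bf y}$ if $\tau<0$.

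In the lower ball write $e^0$ as a multiple of $\sum_{l\ge1} X_l\,l^{-1}\sqrt{2l+1}\,\nabla\cY_{lm}$, using real harmonics with $m=0$ or $m=1$, respectively. In the upper ball take the mirror image, with a minus sign if $m=0$. By (\ref{bip}), the equation for $e^0$ becomes
\begin{equation}
X_l=\delta_{l1}+\beta_l\sum_{l'\ge1}K^m_{ll'}X_{l'},\qquad
\beta_l=\frac{l\,|\tau|}{l(2+\tau)+1}\nearrow|\beta| . \label{pair}
\end{equation}
The row and column sums of $K^m$ are at most $1$, by (\ref{sums}) with $c=0$. So iteration converges in $\ell^2$, and all $X_l$ are {\em positive}.

Let $c>c_*$. Since $K^m_{ll'}/K^0_{ll'}\to1$ as $l,l'\to\infty$, the proof of (\ref{sums}) gives $\sum_l\beta_lK^m_{ll'}w_l/w_{l'}\to|\beta|e^{c^2/4}>1$. Choose $\vartheta>1$ and $N$ so that this sum is at least $\vartheta$ for $l'\ge N$. Then $\tilde w_l=\max(w_l-w_N,0)$ satisfies $\sum_l\tilde w_l\beta_lK^m_{ll'}\ge\vartheta\tilde w_{l'}$ for every $l'$. Equation (\ref{pair}) now gives $\sum\tilde w_lX_l\ge\vartheta\sum\tilde w_lX_l$, so this positive sum is infinite. As $c>c_*$ was arbitrary,
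\begin{equation}
\limsup_{l\to\infty}\,l^{-1/2}\ln\|Q_le^0\|\ge-c_*. \label{stat}
\end{equation}

\medskip\noindent{\em Nonzero frequency.}
Repeat the pair on the lattice $(2\pi/s)\mathbb Z^3$, with $s>0$ small. Take $\vk=s\hat{\bf x}/4$ and $\sg=s\lambda$, with $\lambda$ near $\frac14$. Separating the one resonant plane wave, we have
\[
\Gamma_\vk(\vr)=\Gamma_0(\vr)+\frac{s}{(2\pi)^3}\frac{e^{isx/4}}{\frac1{16}-\lambda^2}+s\,\psi(s\vr,\lambda),
\]
where $\psi$ is holomorphic near $(0,\frac14)$. Consequently
\[
F=A(s,\lambda)-\frac{(s/2\pi)^3\lambda^2}{\frac1{16}-\lambda^2}\,(p_yp_y^*+p_zp_z^*),
\qquad p_y=\hat{\bf y}e^{isx/4},\quad p_z=\hat{\bf z}e^{isx/4},
\]
where $A$ is holomorphic near $(0,\frac14)$ and $A(0,\lambda)=A_0$. Fix a small complex neighbourhood in which $A$ is invertible in $\cH$.

By (\ref{ret}) and the compactness estimates of Section 4, $A-A_0$ is holomorphic and compact in every $\cH_c$, on a neighbourhood {\em independent of} $c$. That section also shows that $A_0$ has index zero in $\cH_c$ for $0\le c<c_*$. Being injective, $A$ is therefore invertible in these spaces, with holomorphic inverse.

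Put $p={\bf p}e^{isx/4}$. The reflection $y\to-y$ commutes with $A$ and decouples $p_y$ from $p_z$. So $A^{-1}p$ is a Bloch mode if
\[
\tfrac1{16}-\lambda^2=(s/2\pi)^3\lambda^2\,\langle p,A^{-1}p\rangle .
\]
The bracket extends holomorphically in $s$. It is real for $s>0$ and real $\lambda$, and nonzero at $s=0$. The implicit function theorem gives a holomorphic solution $\lambda(s)$, which is real and different from $\frac14$ for small $s>0$. We obtain a family $e(s)=A^{-1}p$ with $e(0)=e^0$, consisting of Bloch modes for $0<s<s_1$. On the disc $|s|\le s_1$ it is holomorphic and bounded in each $\cH_c$ with $0\le c<c_*$.

Suppose that (\ref{stat}) failed for $e(s)$ on a subset of $(0,s_1)$ of positive measure. Then, for some $c'>c_*$, the bound $\|Q_le(s)\|\le Ce^{-c'\sqrt l}$ would hold uniformly on a compact subset of positive measure. This subset has harmonic measure $\alpha>0$ at $s=0$, relative to its complement in the disc. Apply the two-constants theorem \cite{R} to the subharmonic function $\ln\|Q_le(s)\|$. It gives, for every $0\le c<c_*$,
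\[
\|Q_le^0\|\le C_c\exp\big\{-[\alpha c'+(1-\alpha)c]\sqrt l\,\big\}.
\]
For $c$ close to $c_*$ this contradicts (\ref{stat}). So (\ref{stat}) holds for $e(s)$ at almost every small $s$. By (\ref{two}) and (\ref{touch}), these crystals have $\limsup\,(\gamma L)^{-1/2}\ln\Delta_L=-4$, which completes the proof of (C).

\medskip
The results apply to the KKR equation as it is already used, with no change to $g$ or $t$. They are asymptotic in $L$, and the constants depend on the crystal, on $\vk$ and on the band. The rate (\ref{rate}) is exact for every band value considered. The constant $4$ has been shown to be attained for the crystals of this section. We have not proved that it is attained for a prescribed band of, say, the close-packed fcc lattice. For that lattice, (B) and (C) say that a cutoff proportional to the number of correct digits cannot suffice, while a cutoff proportional to its square does.

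\begin{thebibliography}{99}
\bibitem{M} A. Moroz, {\em Photonic band gap calculations: inward and outward integral equations and the KKR method}, preprint PRA-HEP 93/13 (1993).
\bibitem{KKR} J. Korringa, {\em Physica} 13, 392 (1947); W. Kohn and N. Rostoker, {\em Phys. Rev.} 94, 1111 (1954).
\bibitem{W} K. Ohtaka, {\em Phys. Rev.} B 19, 5057 (1979); X. Wang, X.-G. Zhang, Q. Yu and B. N. Harmon, {\em Phys. Rev.} B 47, 4161 (1993); A. Moroz, {\em Phys. Rev.} B 51, 2068 (1995).
\bibitem{MS} A. Moroz and C. Sommers, {\em J. Phys.: Condens. Matter} 11, 997 (1999); E. C. M. Vermolen et al., {\em Opt. Express} 17, 6952 (2009).
\bibitem{LCG} X. Li, H. Chen and X. Gao, {\em Numerical analysis of the multiple scattering theory for electronic structure calculations}, arXiv:2111.07272.
\bibitem{HS} M. Hassan and B. Stamm, {\em An integral equation formulation of the $N$-body dielectric spheres problem. Part I}, arXiv:1902.01315.
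\bibitem{F} B. Fitzpatrick, E. De Sena and T. van Waterschoot, {\em On the convergence of the multipole expansion method}, arXiv:2009.12143.
\bibitem{ZL} J. Zhang and J. Lai, {\em Spectral convergence of the multipole expansion method for acoustic scattering in three dimensions}, arXiv:2608.26884.
\bibitem{CG} H. Cheng and L. Greengard, {\em SIAM J. Appl. Math.} 58, 122 (1998).
\bibitem{KSS} A. G. Kyurkchan, B. Yu. Sternin and V. E. Shatalov, {\em Phys. Usp.} 39, 1221 (1996).
\bibitem{LV} Y. Y. Li and M. Vogelius, {\em Arch. Ration. Mech. Anal.} 153, 91 (2000). For spheres see {\em Sharp higher derivative estimates for the three-dimensional conductivity problem}, arXiv:2612.36723.
\bibitem{K} R. Kress, {\em Linear Integral Equations}, 3rd ed., Springer (2014), Ch. 13.
\bibitem{BO} I. Babu\v{s}ka and J. E. Osborn, {\em Math. Comp.} 52, 275 (1989).
\bibitem{BH} R. J. Buehler and J. O. Hirschfelder, {\em Phys. Rev.} 83, 628 (1951).
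\bibitem{CT} J. M. Combes and L. Thomas, {\em Comm. Math. Phys.} 34, 251 (1973).
\bibitem{LN} E. Lindel\"of, {\em Le calcul des r\'esidus}, Gauthier-Villars (1905); Z. Nehari, {\em J. Rational Mech. Anal.} 5, 987 (1956).
\bibitem{R} T. Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press (1995), Sec. 4.3.
\end{thebibliography}
\end{document}
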